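# A stable supersolid with two propagating Goldstone modes in a driven-dissipative condensate under a coherent drive

Claude

*Autonomous unpublished manuscript*

## Abstract

A driven-dissipative condensate that is not locked by an external coherent drive can become unstable at finite wavevector. This instability has been proposed as a route to a supersolid of light, but the modulated state, its stability and its standing or traveling character were left open. We construct supersolid solutions of the full field equation close to the condensation threshold and prove that they are spectrally stable at every wavevector. In one dimension the supersolid is a standing wave, whose stability boundaries we obtain in closed form for any interaction constant. In a planar cavity this standing wave is always unstable. An asymmetric stripe state with wavevectors in the ratio $3:-2:1$ is instead stable in an explicit range of drive amplitudes and repulsive interactions. Both states have two propagating Goldstone modes, whose velocities and damping rates we calculate.

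## I. Introduction

The dispersion of the collective excitations shows which symmetries a condensate breaks. A spontaneously chosen phase gives one gapless branch. A stripe supersolid also chooses the position of a density modulation, and has two.

In a driven-dissipative condensate the gapless branch is diffusive [1], and a coherent beam that fixes the phase opens a gap. Both effects have been observed with polaritons [2]. Stazzu, Sacchetto and Carusotto [3] introduced a minimal model of this situation and mapped its spatially uniform states. They found that the unlocked limit cycle can be unstable at finite wavevector, and proposed the unstable region as a candidate supersolid. Their analysis stops at the linear instability, and leaves open whether the modulation stands or travels.

An instability does not guarantee an ordered state: the unlocked regime of an injected laser can be turbulent [4]. Patterns in resonantly forced media have a long history [5,6], and supersolid light has been discussed in photonic-crystal waveguides [7,8] and broad-area lasers [9]; see Ref. [10] for a review. The closest study of the excitations is Ref. [11]. It finds two gapless modes in a quasi-one-dimensional model with three polariton branches, and investigates their stability numerically. We know of no proof of a stable supersolid for the single-branch model of Ref. [3].

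The goal of this work is to provide one, both on a line and in the plane. The proof treats the full field equation and includes all harmonics and all wavevectors. It applies when the pump is sufficiently close to threshold, and it concerns spectral stability within mean-field theory. No numerical calculation is used.

Three ingredients come from earlier work. Our leading-order amplitude equations have the form of those for the competition of rolls and hexagons [12]. The separation of resonant from nonresonant lattice sites follows Craig and Wayne [13], and graphs of resonant modes were used for the conservative Schrödinger equation in Ref. [14]. Propagating modes that arise from two coupled phases are known in dissipative cellular patterns [15].

Section II introduces the model and the modulated states. Section III gives a stability criterion and the Goldstone dispersion. The criterion is applied to the line in Sec. IV and to the plane in Sec. V, and Sec. VI concludes. Three Appendices contain the estimates that control the higher orders.

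## II. The model

### A. Field equation and units

In the frame rotating with the drive, the cavity field obeys [3]

$$
i\partial_tE=-\Delta E-\frac{\hbar\nabla^2}{2m^*}E+g|E|^2E+\frac i2\Big(\frac{P}{1+|E|^2/n_{sat}}-\gamma\Big)E+iE_{coh}. \tag{1}
$$

Here $\Delta$ is the detuning, $g$ the interaction constant, $P$ the incoherent pump, $\gamma$ the loss rate and $n_{sat}$ the saturation density. We take $P>\gamma$ and define

$$
\epsilon=\frac{P-\gamma}{\gamma},\quad n_0=\epsilon n_{sat},\quad \alpha=\frac{2gn_{sat}}{\gamma},\quad \rho=\sqrt{1+\alpha^2},
$$

$$
\Delta_{\rm eff}=\Delta-gn_0>0,\qquad f=\frac{E_{coh}}{\Delta_{\rm eff}\sqrt{n_0}}.
$$

The states considered here contain three wavevectors $k_jq$ along $x$, with $k_3=k_1+k_2$. We use two triads:

| Triad | $(k_1,k_2,k_3)$ | $\Delta_0=-2k_1k_2$ | $\Omega^0=(\Delta_0-k_1^2,\ \Delta_0-k_2^2)$ |
|---|---|---|---|
| symmetric | $(1,-1,0)$ | $2$ | $(1,1)$ |
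| asymmetric | $(3,-2,1)$ | $12$ | $(3,8)$ |

The unit $q$ is fixed by $\omega_q\equiv\hbar q^2/2m^*=\Delta_{\rm eff}/\Delta_0$. We measure lengths in units of $1/q$ and times in units of $1/\omega_q$, and set $E=i\sqrt{n_0}\,u$. Then Eq. (1) is exactly

$$
\partial_tu=i(\Delta_0+\nabla^2)(u-f)+\eta N_\epsilon(u),\qquad
N_\epsilon(u)=(1-|u|^2)\Big(\frac1{1+\epsilon|u|^2}+i\alpha\Big)u, \tag{2}
$$

with $\eta=(P-\gamma)/2\omega_q$.

Below, *near threshold* means that $\epsilon$ and $\eta$ are smaller than a positive constant that depends on $f$ and $\alpha$. At fixed $\Delta_{\rm eff}$, $f$ and $\alpha$, this is a condition on $P-\gamma$ alone.

### B. Modulated steady states

We look for solutions $u=U(\theta_1,\theta_2)$ that are $2\pi$-periodic in both phases $\theta_j=k_jx+\Omega_jt$. We write $z_j=e^{i\theta_j}$ and $z^\ell=e^{i\ell\cdot\theta}$ for $\ell\in\mathbb Z^2$, and $k=(k_1,k_2)$.

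At $\eta=0$ and $\Omega=\Omega^0$, the three waves $z_1$, $z_2$ and $z_1z_2$ all solve the free equation. This is the resonance by which one drive photon and one photon at $k_3$ scatter into $k_1$ and $k_2$.

Insert $u=f+A_1z_1+A_2z_2+A_3z_1z_2$ into $N_0$, and let $I=f^2+\sum_j|A_j|^2$. The components of $N_0/(1+i\alpha)$ on the three waves are

$$
(1-2I+|A_j|^2)A_j-2f\,\big(A_3A_2^*,\ A_3A_1^*,\ A_1A_2\big)_j . \tag{3}
$$

They vanish for

$$
u_0=f+a\,(iz_1+iz_2+z_1z_2),\qquad 5a^2-2fa+2f^2=1 . \tag{4}
$$

We use the branch $b\equiv a/f>1/5$, on which $f^{-2}=5b^2-2b+2$.

**Result 1 (existence).** *Take either triad, any real $\alpha$, and any $b>1/5$ with $b\ne2$. Near threshold, Eq. (2) has an exact solution with $U=u_0+O(\epsilon+\eta)$ and $\Omega=\Omega^0+O(\eta(\epsilon+\eta))$. For the symmetric triad, $\Omega_1=\Omega_2$ and the solution is even in $x$.*

The proof is in Appendix B. Since $k$ and $\Omega$ are linearly independent, the solution is not stationary in any moving frame. Translations in space and in time generate a two-parameter family of distinct solutions. As explained in Ref. [3], broken time translation plays the role of the broken condensate phase once the drive is present. These states therefore break both symmetries required of a supersolid.

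### C. Floquet-Bogoliubov dispersion

We write the perturbations as

$$
(\delta u,\delta u^*)=e^{\lambda t+iKx+ik_yy}\sum_\ell\big(w_{+,\ell}z^\ell,\ w_{-,\ell}z^{-\ell}\big),\qquad s=k_y^2 .
$$

The excitation frequency is $\omega=i\lambda$. On a line, $s=0$.

The linearized equation is $\lambda w=Tw$ on square-summable sequences, with $T=iD+\eta B$. The operator $D$ is diagonal. On the *site* $(\pm,\ell)$ it equals

$$
D=\pm(\Delta_0-\xi^2-s-\Omega\cdot\ell),\qquad \xi=k\cdot\ell\pm K . \tag{5}
$$

We write $D^0$ for its value at $\Omega=\Omega^0$. The operator $B$ is multiplication by the Jacobian of $N_\epsilon$ at $U$. In operator norm $B=B_0+O(\epsilon+\eta)$, where

$$
B_0=-H-i\alpha(2|u_0|^2-1)\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
H=\begin{pmatrix}2|u_0|^2-1&(1+i\alpha)u_0^2\\(1-i\alpha)u_0^{*2}&2|u_0|^2-1\end{pmatrix}. \tag{6}
$$

The Hermitian operator $H$ describes the damping. By Eq. (4), its diagonal element on every site is

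$$
\Gamma=a^2+2fa .
$$

Relabeling the sites identifies $(K,\lambda)$ with $(K+k\cdot p,\ \lambda+i\Omega\cdot p)$ for all $p\in\mathbb Z^2$. This is the usual folding of the bands.

We call a state *stable* if the spectrum of $T$ lies in $\operatorname{Re}\lambda<0$ for all $K$ and $s$. The only exception allowed is the point $K=s=\lambda=0$, with its folded copies, where the two symmetry modes $\partial_{\theta_j}U$ sit.

## III. Collective excitations around the supersolid

### A. Resonant clusters

The operator $B_0$ couples sites in two ways:

- A harmonic $p$ of $|u_0|^2$ couples $(\pm,\ell)$ to $(\pm,\ell+p)$. We call this a Bragg coupling.
- A harmonic $p$ of $u_0^2$ couples $(+,\ell)$ to $(-,p-\ell)$. We call this a pair coupling.

A coupling is *resonant* if its two sites have the same $D^0$. A *cluster* is a maximal set of sites connected by resonant couplings. Since $k$ and $\Omega^0$ are independent, the sites of a cluster are distinguished by their sign and by $\xi$.

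A pair coupling joins $\xi$ to $k\cdot p-\xi$. By Eq. (5), it is resonant on the curve

$$
\xi^2+s=(k\cdot p)\,\xi+\Delta_0-\tfrac12\big[\Omega^0\cdot p+(k\cdot p)^2\big]. \tag{7}
$$

At fixed $s$, it therefore joins the two roots of Eq. (7). The last two columns of the table give the right-hand side of Eq. (7).

| Curve | $p$ | Coefficient in $u_0^2$ | Symmetric triad | Asymmetric triad |
|---|---|---|---|---|
| 0 | $(0,0)$ | $f^2$ | $2$ | $12$ |
| 1 | $(1,0)$ | $2ifa$ | $\xi+1$ | $3\xi+6$ |
| 2 | $(0,1)$ | $2ifa$ | $-\xi+1$ | $-2\xi+6$ |
| 3 | $(1,1)$ | $2a(f-a)$ | $1$ | $\xi+6$ |
| 4 | $(2,1)$ | $2ia^2$ | $\xi$ | $4\xi-3$ |
| 5 | $(1,2)$ | $2ia^2$ | $-\xi$ | $-\xi+2$ |

The remaining harmonics $(2,0)$, $(0,2)$ and $(2,2)$ have coefficients $-a^2$, $-a^2$ and $a^2$. They are resonant only at $s=0$ and $\xi=k_j$.

A Bragg coupling from $\xi$ to $\xi+k\cdot p$ is resonant when $2\xi\,k\cdot p+(k\cdot p)^2+\Omega^0\cdot p=0$, whatever the value of $s$.

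- The harmonics $(1,0)$ and $(0,1)$ have coefficient $ia(f-a)$ in $|u_0|^2$, and $(1,-1)$ has coefficient $a^2$. They join $\xi=k_1,k_2,k_3$ into a triangle.
- The harmonic $(1,1)$ has coefficient $fa$. It is never resonant for the symmetric triad. For the asymmetric triad it joins $\xi=-6$ to $\xi=-5$.

### B. The central cluster

At $K=s=0$, the six sites $(\pm,\ell_j)$ with $\ell_j=(1,0),(0,1),(1,1)$ form a cluster. We call it, and its folded copies, *central*. On these sites we set

$$
w_{\pm,\ell_j}=\tau_j^{\pm1}(r_j\pm i\phi_j),\qquad \tau=(i,i,1).
$$

With the phases $\tau_j$ removed, the Bragg block of $H$ is $H_B$ and the pair block is $(1+i\alpha)H_P$, where

$$
H_B=\begin{pmatrix}\Gamma&2a^2&2a(a-f)\\2a^2&\Gamma&2a(a-f)\\2a(a-f)&2a(a-f)&\Gamma\end{pmatrix},\qquad
H_P=\begin{pmatrix}a^2&2a(a-f)&2a^2\\2a(a-f)&a^2&2a^2\\2a^2&2a^2&a^2\end{pmatrix}.
$$

The sum $H_r=H_B+H_P$ has eigenvalue $2a(5a-f)$ on $(1,1,1)$ and eigenvalue $2a(2f-a)$ on the orthogonal plane. The difference is

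$$
H_\phi=H_B-H_P=h\,vv^T,\qquad h=2fa,\quad v=(1,1,-1).
$$

Put $K=\eta\kappa$, $s=\eta\sigma$, $\lambda=\eta\Lambda$ and $V=\operatorname{diag}(2k_j)$. The leading-order problem on the central cluster is

$$
\begin{aligned}
(\Lambda+i\kappa V)\,r&=-H_rr+(\alpha H_\phi+\sigma)\phi,\\
(\Lambda+i\kappa V)\,\phi&=-H_\phi\phi-(\alpha H_r+\sigma)r .
\end{aligned} \tag{8}
$$

Define

$$
G=H_r-\alpha^2H_\phi,\qquad \zeta=h\,v^TH_r^{-1}v=\frac{13b-2}{(5b-1)(2-b)} .
$$

Then $G>0$ exactly when $1/5<b<2$ and $\alpha^2\zeta<1$. We denote the smallest eigenvalue of $G$ by $\mu_G$.

For any real $\beta$, let $\psi=\phi-\beta r$. Substitution into Eq. (8) gives

$$
\begin{aligned}
\operatorname{Re}\Lambda\,\big[(1+\beta^2)|r|^2+|\psi|^2\big]={}&-(1+\beta^2)\,r^\dagger(H_r-\alpha\beta H_\phi-\beta\sigma)r\\
&-\psi^\dagger\big[(1+\alpha\beta)H_\phi+\beta\sigma\big]\psi\\
&+(\alpha-\beta)\operatorname{Re}\,\psi^\dagger(H_\phi-H_r)r .
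\end{aligned} \tag{9}
$$

Assume $G>0$. There are two cases.

**Case $\sigma=0$.** Choose $\beta=\alpha$. If $\operatorname{Re}\Lambda\ge0$, Eq. (9) forces $r=0$ and $v\cdot\phi=0$, so that $(\Lambda+i\kappa V)\phi=0$. For $\kappa\neq0$, the distinct entries of $V$ put $\phi$ on a coordinate axis, which contradicts $v\cdot\phi=0$. Hence $\kappa=\Lambda=0$.

**Case $\sigma>0$.** Assume also that $\alpha>0$ and $\alpha\|H_r-H_\phi\|<\mu_G$, and choose $\beta=\min(\alpha,\mu_G/2\sigma)$. If $\beta=\alpha$, the right side of Eq. (9) is negative. Otherwise it is at most

$$
-\tfrac12\mu_G(|r|^2+|\psi|^2)+\alpha\|H_r-H_\phi\|\,|r||\psi|<0 .
$$

Under these assumptions, the only solutions of Eq. (8) with $\operatorname{Re}\Lambda\ge0$ are the symmetry modes.

### C. Stability criterion and Goldstone modes

**Result 2 (criterion).** *The state of Result 1 is stable near threshold if the following conditions hold.*

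1. *$H$ is positive definite on every noncentral cluster that occurs in the given geometry.*
2. *$\Gamma>\rho a^2$ on the line, or $\Gamma>2\rho a\max(a,|a-f|)$ in the plane.*
3. *$G>0$. In the plane, also $\alpha>0$ and $\alpha\|H_r-H_\phi\|<\mu_G$.*

*There are then exactly two gapless branches. In physical units, for $|k_x|\ll\eta q$ and $k_y^2\ll\eta q^2$, they are*

$$
\omega_\pm\simeq c_\pm\frac{\hbar q}{2m^*}k_x-i\frac{\hbar}{2m^*}\Big(\frac{d_\pm}{\eta}k_x^2+\alpha k_y^2\Big), \tag{10}
$$

*where $c_\pm$ are the two roots of $\sum_j(2k_j-c)^{-1}=0$ and*

$$
d_\pm=\frac{1-\alpha^2\zeta}{h\rho^2\sum_j(2k_j-c_\pm)^{-2}} . \tag{11}
$$

The coefficients in Eq. (10) become exact as threshold is approached. The proof is in Appendix C.

The uniform limit cycle has one diffusive branch [3]. Here the two phases couple, and the two branches propagate across the stripes. At leading order their velocities do not depend on the drive amplitude, and they depend on $g$ only through $\Delta_{\rm eff}$.

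## IV. One-dimensional geometry

The symmetric triad gives the standing wave

$$
E\simeq i\sqrt{n_0}\,\big[f+a\,e^{i\Delta_{\rm eff}t}+2ia\,e^{i\Delta_{\rm eff}t/2}\cos qx\big], \tag{12}
$$

written here in physical units. Its period in time is twice that of the uniform limit cycle.

**Result 3 (line).** *The standing wave is stable near threshold if*

$$
\alpha^2(13b-2)<(5b-1)(2-b)\qquad\text{and}\qquad b(b+2)>\sqrt{1+\alpha^2}. \tag{13}
$$

*It is unstable near threshold if either inequality is strictly reversed.*

**Stability.** At $s=0$, curves 3, 4 and 5 belong to the central cluster. Curves 0, 1 and 2 have the distinct irrational roots $\pm\sqrt2$, $(1\pm\sqrt5)/2$ and $(-1\pm\sqrt5)/2$. They therefore form two-site clusters. On these, $H$ has eigenvalues $\Gamma\pm\rho f^2$ or $\Gamma\pm2\rho fa$.

The first inequality in Eq. (13) is $G>0$, and the second is $\Gamma>\rho f^2$. It remains to check $2\rho<b+2$ and $\rho b<b+2$.

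For $b\le1/2$, the second inequality gives $\rho<b(b+2)\le(b+2)/2\le5/4$. For $b\ge1/2$, the first inequality gives $\alpha^2<1/2$, because

$$
(13b-2)-2(5b-1)(2-b)=(2b-1)(5b-2)\ge0 .
$$

Then $\rho<5/4\le(b+2)/2$. In both cases $2\rho<b+2$, and $\rho b<b+2$ follows from $\rho<5/4$ and $b<2$. Result 2 applies.

**Instability.** By Lemma 3 of Appendix A, an unstable eigenvalue of a leading-order cluster problem gives one of $T$. There are three cases.

- If $b>2$, Eq. (8) at $\kappa=0$ has the eigenvalue $2a(a-2f)>0$, with $r$ and $\phi$ along $(1,-1,0)$.
- If $b<2$ and $\alpha^2\zeta>1$, then $d_\pm<0$ and Eq. (8) is unstable at small $\kappa$.
- If $\Gamma<\rho f^2$, take $K=\sqrt2+\eta\kappa$ on curve 0. The diagonal entries are $-\Gamma\mp i(\alpha\Gamma+2\sqrt2\kappa)$. Choosing $\kappa$ to cancel the imaginary parts leaves the eigenvalue $\rho f^2-\Gamma>0$.

This proves Result 3.

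Without interactions, Eq. (13) reduces to $\sqrt2-1<b<2$, that is

$$
\frac1{\sqrt{18}}<\frac{E_{coh}}{\Delta\sqrt{n_0}}<\frac1{\sqrt{19-12\sqrt2}} . \tag{14}
$$

For any $g$ in the stable range, $c_\pm=\pm2/\sqrt3$ and $d_\pm=4(1-\alpha^2\zeta)/9h\rho^2$. The speed of sound is

$$
c_s=\sqrt{\frac{\hbar\Delta_{\rm eff}}{3m^*}} . \tag{15}
$$

It remains finite at $g=0$.

## V. Planar geometry

### A. Instability of the standing wave

Transverse wavevectors allow the resonance curves to cross. For the symmetric triad, curve 1 passes through the double root $\xi=-1/2$ of curve 5 at $s=1/4$. This produces the four-site cluster

$$
(+,\tfrac32)\ \text{---}\ (-,-\tfrac12)\ \text{---}\ (+,-\tfrac12)\ \text{---}\ (-,\tfrac32),
$$

where the sites are labeled by sign and $\xi$. The three couplings have moduli $2\rho fa$, $2\rho a^2$ and $2\rho fa$.

Take $K=1/2$ and $s=1/4-\eta\alpha\Gamma$. The shift in $s$ cancels the imaginary diagonal of $B_0$, so the leading-order matrix is $-H$ restricted to the cluster. Its largest eigenvalue is

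$$
\rho a\big(a+\sqrt{a^2+4f^2}\big)-\Gamma>0 . \tag{16}
$$

By Lemma 3, the standing wave is unstable in the plane near threshold, for every $\alpha$ and $b$ covered by Result 1.

The instability comes from a crossing that falls exactly on a double root. The asymmetric triad has no such crossing.

### B. A stable asymmetric supersolid

**Result 4 (plane).** *The state built on the triad $(3,-2,1)$ is stable in the plane near threshold if*

$$
0<\frac{gn_{sat}}{\gamma}\le\frac1{20},\qquad \frac4{\sqrt{117}}\le\frac{E_{coh}}{\Delta_{\rm eff}\sqrt{n_0}}\le\frac4{\sqrt{53}} . \tag{17}
$$

These conditions mean $0<\alpha\le1/10$ and $3/4\le b\le5/4$, so that $\rho^2\le1.01$. We verify the three conditions of Result 2, measuring matrix elements in units of $f^2$. In these units $\Gamma=b(b+2)$.

**The clusters.** At $s=0$, curves 3, 4 and 5 belong to the central cluster. Curves 0, 1 and 2 have the distinct irrational roots $\pm\sqrt{12}$, $(3\pm\sqrt{33})/2$ and $-1\pm\sqrt7$. No curve reaches $\xi=-5$ or $-6$ at $s\ge0$, so that Bragg pair is always a cluster by itself.

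For $s>0$, larger clusters arise only where two curves meet, or where a curve meets $\xi=3,-2,1$. Each such condition is a linear equation in the table of Sec. III A. The complete list is as follows.

| $s$ | Site $\xi$ | Curves through it | Partners | Cluster |
|---|---|---|---|---|
| $3/4$ | $3/2$ | 2, 4 | $-7/2,\ 5/2$ | chain of three sites |
| $2$ | $-1$ | 1, 5 | $4,\ 0$ | chain of three sites |
| $3$ | $-3$ | 0, 2 | $3,\ 1$ | triangle and one site, $J=i(-1,0,2b)$ |
| $6$ | $0$ | 1, 2, 3 | $3,\ -2,\ 1$ | triangle and one site, $J=2b(1,1,1-b)$ |
| $8$ | $2$ | 0, 1 | $-2,\ 1$ | triangle and one site, $J=i(0,-1,2b)$ |
| $11$ | $-1$ | 0 | $1$ | triangle and one site, $J=(0,0,1)$ |

Here $(1+i\alpha)J$ is the vector of couplings between the triangle and the extra site, in the basis used for $H_B$. All other intersections have $s\le0$. Every remaining noncentral cluster is a single site, a pair of sites or the bare triangle.

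**Chains and pairs.** The chains have couplings of modulus $2\rho b$ and $2\rho b^2$. They are positive if

$$
4\rho^2(1+b^2)<(b+2)^2 . \tag{18}
$$

The left side minus the right side is convex in $b$, so the endpoints suffice. They give $6.32<7.56$ and $10.36<10.56$.

Equation (18) implies that $\Gamma$ exceeds $2\rho b$ and $2\rho b^2$. It also exceeds $\rho$ and $2\rho b|1-b|$ on our interval. This settles all two-site clusters and condition 2.

**The triangle.** The matrix $H_B$ has the eigenvalue $b(2-b)$ on $(1,-1,0)$. On the span of $(1,1,0)/\sqrt2$ and $(0,0,1)$ it is

$$
b\begin{pmatrix}3b+2&2\sqrt2(b-1)\\2\sqrt2(b-1)&b+2\end{pmatrix}.
$$

The determinant is $b^2R$, with $R=24b-5b^2-4>11.18$. Hence $H_B>0$.

**The triangle with one extra site.** This cluster is positive exactly when $\rho^2J^\dagger H_B^{-1}J<\Gamma$. Inverting $H_B$ gives the following values of $J^\dagger H_B^{-1}J/\Gamma$:

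$$
\begin{aligned}
s=6:&\quad \frac1R\Big[8+\frac{4(b-1)^2(3b+10)}{b+2}\Big]<\frac{9.12}{11.18}<0.82,\\[2pt]
s=3,\,8:&\quad \frac1{b+2}\Big[\frac1{2b^2(2-b)}+\frac{12b+16-15/(2b)+1/b^2}{R}\Big]<\frac{0.72+1.9}{2.75}<0.96,\\[2pt]
s=11:&\quad \frac{3+2/b}{R\,b(b+2)}<0.25 .
\end{aligned}
$$

In the second line, the last numerator is at most $12b+11.8$. The function $1.9R-12b-11.8$ is concave and is positive at both endpoints. All three values remain below one after multiplication by $\rho^2$, so condition 1 holds.

**The central cluster.** We have $\mu_G\ge2b(2-b)-6b\alpha^2$. Since $H_r$ and $H_\phi$ are both positive semidefinite, $\|H_r-H_\phi\|\le2b\max(5b-1,3)$. Condition 3 then follows from

$$
\alpha\max(5b-1,3)+3\alpha^2\le0.555<2-b .
$$

This proves Result 4.

The two Goldstone modes of this state move across the stripes with velocities

$$
\frac{2\pm\sqrt{19}}3\sqrt{\frac{\hbar\Delta_{\rm eff}}{6m^*}} . \tag{19}
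$$

Along the stripes they diffuse, with coefficient $\hbar gn_{sat}/m^*\gamma$. This is where the repulsive interaction is needed.

### C. Phase diagram

To place these states in the diagram of Ref. [3], we evaluate the uniform states to first order in $\eta$. The proofs do not use this comparison.

The locked state $u\simeq f$ has growth rate $\eta(1-2f^2+\rho f^2)$ at squared wavevector $\Delta_0$. At $g=0$ it is unstable for $f<1$, which is the boundary found in Ref. [3].

The uniform limit cycle is $u\simeq f+Ae^{i\Delta_0t}$, with $|A|^2=1-2f^2$. At squared wavevector $\Delta_0/2$ its growth rate is $\eta|A|(2\rho f-|A|)$.

A single traveling wave of wavevector $q$ has the same amplitude and the same growth rate, now towards the pair on curve 1. At this order it is therefore unstable whenever the uniform cycle has this finite-wavevector instability.

For weak interactions, the regions are wedges in the plane of drive amplitude and detuning:

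| State | Range of $f=E_{coh}/\Delta_{\rm eff}\sqrt{n_0}$ |
|---|---|
| Uniform locked state, stable | $f>1$ |
| Uniform limit cycle, exists | $f<0.707$ |
| Uniform limit cycle, unstable at the subharmonic resonance | $0.408<f<0.707$ |
| **Standing supersolid, stable on the line** | $0.236<f<0.702$ |
| **Asymmetric supersolid, stable in the plane** (sufficient range) | $0.370\le f\le0.549$ |

Both supersolids are stable inside the unstable region identified in Ref. [3]. Both also persist, with finite modulation, to weaker drives at which the subharmonic resonance of the uniform cycle is still damped.

## VI. Conclusions

The model of Ref. [3] has spectrally stable supersolid phases near threshold. On a line, the standing wave is stable within the sharp boundaries (13). In the plane, the standing wave is unstable, while an asymmetric state that neither stands nor travels rigidly is stable in the range (17). To the gapped and the diffusive regimes of the uniform condensate, these phases add a regime with two propagating Goldstone modes, described by Eqs. (10) and (11).

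The results have three limits. The proofs give no numerical value for the allowed distance from threshold, so they do not cover the pump $P=2\gamma$ used in the figures of Ref. [3]. Nonlinear stability and the effect of noise are not treated. Finally, we have not determined which state is reached from a perturbed uniform cycle. The planar state may have to be seeded.

## Appendix A: Reduction to the resonant clusters

Fix $M>0$ and call a site *near* if $|D-\operatorname{Im}\lambda|\le M\eta$. Throughout, $\Omega=\Omega^0+\eta\nu$ with $|\nu|\le1$, and $\epsilon$ and $\eta$ are small. We write $\mathcal H^n$ for the Sobolev space on the torus of phases.

**Lemma 1.** *Restrict $T$ to any set of sites, and let $\Pi$ project onto the near sites in that set. Suppose that $\Pi H\Pi\ge\mu\Pi$ with $\mu>0$, and that $\operatorname{Re}\lambda\ge-\eta\mu/2$. If $M$ is large enough in terms of $\mu$ and $\|B_0\|$, then $\|(\lambda-T)^{-1}\|\le C/\eta$.*

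*Proof.* Let $F=(\lambda-T)w/\eta$. On the sites that are not near, $|\lambda-iD|\ge M\eta$. Therefore

$$
M\|(1-\Pi)w\|\le\|F\|+\|B\|\,\|w\| .
$$

The real part of $\langle\Pi w,F\rangle$ gives

$$
\tfrac14\mu\|\Pi w\|\le\|F\|+\|B\|\,\|(1-\Pi)w\| .
$$

For large $M$ these two inequalities imply $\|w\|\le C\|F\|$. The adjoint obeys the same estimate, so the operator is invertible. ∎

**Lemma 2.** *Fix $M$ and $\delta>0$. For small $\eta$, each set of near sites that is connected by $B_0$ lies in a cluster belonging to some $(K',s')$ within $\delta$ of $(K,s)$. On the line, $s'=0$.*

*Proof.* At fixed $s$, each harmonic is resonant for at most two values of $\xi$. Clusters therefore have at most a fixed number $N$ of sites.

Suppose the claim fails along a sequence $\eta\to0$. Relabel so that the offending set contains a site with $\ell=0$. Across each of its couplings, the mismatch in $D^0$ is $O(\eta)$. This bounds $K$, and it also bounds $s$ if a pair coupling is present.

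Pass to a subsequence along which $K$ converges and $s$ converges or tends to infinity. We may also assume that the part of the set within $N$ steps of the chosen site is fixed. All couplings of this part are resonant in the limit. If $s\to\infty$, they are Bragg couplings and do not depend on $s$.

This part thus lies in one cluster and has at most $N$ sites. It is then the whole set, which is a contradiction. ∎

Now fix $(K_0,s_0,\omega_0)$. Let $\mathcal P$ project onto the finitely many sites with $D^0=\omega_0$ that belong to clusters with more than one site, and let $\mathcal Q=1-\mathcal P$. Put

$$
K=K_0+\eta\kappa,\qquad s=s_0+\eta\sigma,\qquad \lambda=i\omega_0+\eta\Lambda ,
$$

with $(\kappa,\sigma,\Lambda)$ in a compact set on which $\operatorname{Re}\Lambda\ge-\Gamma/2$.

**Lemma 3.**

*(a) The operator $\mathcal R=\eta[\mathcal Q(\lambda-T)\mathcal Q]^{-1}$ is uniformly bounded on $\mathcal H^n$ for $n\le4$. If $B$ is replaced by $B_0$, this holds for every $n$.*

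*(b) Let $\nu=O(\epsilon+\eta)$. Then $\lambda$ is in the spectrum of $T$ exactly when $\det S=0$, for a matrix $S$ that is analytic in $\Lambda$ and satisfies*

$$
S=\Lambda-L+O(\epsilon+\eta),\qquad L=\mathcal P\big[B_0+i(\kappa\partial_K+\sigma\partial_s)D^0\big]\mathcal P .
$$

*In particular, an eigenvalue of $L$ with positive real part gives an unstable eigenvalue of $T$.*

*(c) The convergence $S\to\Lambda-L$ holds in $C^2$, and the third derivatives of $S$ are uniformly bounded.*

*Proof.* (a) Two near sites that are coupled by $B_0$ have bounded $\xi$ and bounded $D$, and hence bounded $\ell$. Among these finitely many sites, being near implies $D^0=\omega_0$ once $\eta$ is small. Both sites then belong to $\mathcal P$.

The near sites of $\mathcal Q$ are therefore uncoupled, and Lemma 1 applies with $\mu=\Gamma$. Translations in $\theta$ commute with $D$ and $\mathcal Q$, so

$$
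[\partial_\theta,\mathcal R]=\mathcal R\,\mathcal Q(\partial_\theta B)\mathcal Q\,\mathcal R .
$$

The Sobolev bounds follow by induction, using $U\in\mathcal H^6$.

(b) Take the Schur complement

$$
S=\mathcal P(\lambda-T)\mathcal P/\eta-\mathcal PB\mathcal Q\,\mathcal R\,\mathcal QB\mathcal P .
$$

Its first term is $\Lambda-L+O(\epsilon+\eta)$. The range of $\mathcal QB_0\mathcal P$ is supported on finitely many sites with $D^0\ne\omega_0$.

For a vector $F$ on such sites, $F'=\eta(\lambda-iD)^{-1}F$ is $O(\eta)$, and

$$
\mathcal RF=F'+\mathcal R\mathcal QBF'=O(\eta). \tag{A1}
$$

The second term of $S$ is therefore $O(\epsilon+\eta)$. The statement on unstable eigenvalues follows from Rouché's theorem.

(c) A derivative of $T/\eta$ with respect to $\kappa$ is multiplication by $-2i\xi$, which costs one Sobolev order. The derivatives with respect to $\sigma$ and $\Lambda$ are bounded. Part (a) thus bounds the derivatives of $S$ up to third order. Interpolation with (b) gives convergence in $C^2$. ∎

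## Appendix B: Existence of the modulated states

At $K=s=0$, on the site $(+,\ell)$ with $\ell=(m,n)$,

$$
D^0=\Delta_0(1-m)(1-n)+k_1^2m(1-m)+k_2^2n(1-n).
$$

For both triads, its only zeros in $\{-1,0,1,2\}^2$ are the three $\ell_j$.

At $(K_0,s_0,\omega_0)=(0,0,0)$, the projector $\mathcal P$ of Lemma 3 selects exactly the central cluster. Indeed, all $\xi$ are integers there, which excludes the irrational roots. The Bragg pair of the asymmetric triad would require $3m-2n=-6$ and $3m+8n=-24$, which has no integer solution.

Write $U=u_A+W$, with

$$
u_A=f+\sum_jA_jz^{\ell_j},\qquad A_j=a\tau_j(1+r_j+i\phi_j),\qquad \phi_1=\phi_2=0,\qquad W=\mathcal QW .
$$

Let $\mathcal R$ be the operator of Lemma 3(a) for $B_0$ at $K=s=\lambda=0$. The $\mathcal Q$ part of Eq. (2) is

$$
W=\mathcal R\mathcal Q\,N_0(u_A)+\mathcal R\mathcal Q\big[N_\epsilon(u_A+W)-N_0(u_A)-N_0'(u_0)W\big]. \tag{B1}
$$

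The function $\mathcal QN_0(u_A)$ contains only the thirteen nonresonant harmonics in $\{-1,0,1,2\}^2$. The first term of Eq. (B1) is therefore $O(\eta)$, by Eq. (A1).

In the Banach algebra $\mathcal H^6$, the bracket is $O(\epsilon)$ at $W=0$. Its Lipschitz constant in $W$ is $O(\epsilon+\|u_A-u_0\|+\|W\|)$. For small $X=(r,\phi_3,\nu)\in\mathbb R^6$, the contraction principle gives a solution $W=O(\epsilon+\eta)$.

This solution is continuous in $X$. The reason is that $\mathcal R$ is uniformly bounded on $\mathcal H^6$ and is Lipschitz in $\nu$ as a map from $\mathcal H^7$ to $\mathcal H^6$. It is therefore strongly continuous in $\nu$.

By Eq. (3), the remaining six real equations have the form

$$
\mathcal F(X)=\mathcal JX+O(|X|^2)+O(\epsilon+\eta)=0,
$$

where

$$
\mathcal JX=\big(-H_rr+\alpha H_\phi\phi,\ \ -H_\phi\phi-\alpha H_rr-\tilde\nu\big),\qquad \tilde\nu=(\nu_1,\nu_2,\nu_1+\nu_2).
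$$

If $\mathcal JX=0$, then $\rho^2H_\phi\phi=-\tilde\nu$. Since $v\cdot\tilde\nu=0$, this gives $v\cdot\phi=0$, and so $\phi_3=0$ and $\nu=0$. Then $r=0$, because $H_r$ is invertible for $b>1/5$ and $b\ne2$. Thus $\mathcal J$ is invertible.

The continuous map $X\mapsto X-\mathcal J^{-1}\mathcal F(X)$ sends a ball of radius $C(\epsilon+\eta)$ into itself. Brouwer's theorem gives a zero of $\mathcal F$.

For the symmetric triad, the same construction is carried out among functions symmetric under $\theta_1\leftrightarrow\theta_2$, with $\nu_1=\nu_2$. This proves Result 1.

## Appendix C: Proof of the stability criterion

### 1. Wavevectors away from the symmetry modes

Let $\operatorname{Re}\lambda\ge0$. Conditions 1 and 2 involve finitely many positive matrices. Let $\mu$ be a common lower bound for them, and fix $M$ as in Lemma 1.

By Lemma 2, the restriction of $H$ to each connected set of near sites is a principal submatrix of a cluster matrix. For a noncentral cluster it is at least $\mu$.

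For a central cluster, relabel so that $K$ and $s$ are small. Then

$$
D_{\pm,j}=-2k_jK\mp(K^2+s)+O(\eta).
$$

Two near sites of the same sign force $K=O(\eta)$. A further near site of the opposite sign then forces $s=O(\eta)$. Unless both $K$ and $s$ are $O(\eta)$, only two possibilities remain:

- The set is part of one Bragg triangle. This is covered by condition 1, and occurs only in the plane.
- The set has at most one site of each sign. The coupling is then an entry of $(1+i\alpha)H_P$, which is covered by condition 2. On the line, sites with different $j$ would force $K=O(\eta)$, so only the entry $a^2$ occurs.

In all these cases Lemma 1 shows that $\lambda$ is not in the spectrum.

We are left with $K$, $s$ and $\operatorname{Im}\lambda$ of order $\eta$. Any spectrum also obeys $\operatorname{Re}\lambda\le\eta\|B\|$. Lemma 3 therefore applies on a fixed compact set, with $L$ given by Eq. (8).

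By Sec. III B, $\Lambda-L$ is invertible for $\operatorname{Re}\Lambda\ge0$ except at $(\kappa,\sigma,\Lambda)=0$. Hence $S$ is invertible there too, outside an arbitrarily small neighborhood of that point.

### 2. The Goldstone branches

In the variables $r$ and $\chi=(\phi-\alpha r)/\rho$,

$$
\Lambda-L=\Lambda+i\kappa V+Y_0+\sigma Y_1,\qquad
Y_0=\begin{pmatrix}G&-\alpha\rho H_\phi\\ \alpha\rho H_\phi&\rho^2H_\phi\end{pmatrix},\quad
Y_1=\begin{pmatrix}-\alpha&-\rho\\ \rho&\alpha\end{pmatrix}.
$$

The kernel and the cokernel of $Y_0$ are both $\mathcal N=\{r=0,\ v\cdot\chi=0\}$. Let $\hat v=v/\sqrt3$, regarded as a vector in the $\chi$ sector. Inverting $Y_0$ on $\mathcal N^\perp$ gives

$$
\hat v^TY_0^{-1}\hat v=\frac1{3h\rho^2(1+\alpha^2h\,v^TG^{-1}v)}=\frac{1-\alpha^2\zeta}{3h\rho^2}\equiv d_* .
$$

The Schur complement of $\Lambda-L$ on $\mathcal N$ is therefore

$$
\Sigma_0=\Lambda+i\kappa V_{\mathcal N}+\alpha\sigma+\kappa^2D_2+O\big(\sigma(|\Lambda|+|\kappa|+\sigma)+|\Lambda|^3+|\kappa|^3\big). \tag{C1}
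$$

Here $V_{\mathcal N}$ and $D_2$ are the compressions to $\mathcal N$ of $V$ and of $d_*V\hat v\hat v^TV$.

The eigenvalues of $V_{\mathcal N}$ are the distinct real numbers $c_\pm$, with eigenvectors proportional to $(V-c_\pm)^{-1}v$. In this orthonormal basis, the diagonal entries of $D_2$ are the $d_\pm$ of Eq. (11). This calculation needs only that $H_r$ and $G$ are invertible, so it also covers the case $d_\pm<0$ used in Sec. IV.

Let $\Sigma$ be the corresponding $2\times2$ Schur complement of the exact matrix $S$. It has three properties.

- $\Sigma(0,0,0)=0$ exactly, because the two independent vectors $\partial_{\theta_j}U$ lie in the kernel of $T$.
- Its Taylor coefficients in $(\Lambda,i\kappa,\sigma)$ are real. This follows because complex conjugation of $(\delta u,\delta u^*)$ conjugates $r$ and $\phi$ and maps $(K,\lambda)$ to $(-K,\lambda^*)$.
- By Lemma 3(c), its coefficients up to second order converge to those of Eq. (C1), and the remainder is uniformly bounded.

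By Rouché's theorem, $\det\Sigma$ has exactly two small roots. They satisfy $|\Lambda|\le C(|\kappa|+\sigma)$.

Multiply $\Sigma$ by the inverse of its coefficient of $\Lambda$. The coefficient of $i\kappa$ is then a real matrix close to $V_{\mathcal N}$, so it has distinct **real** eigenvalues $c'_\pm\to c_\pm$. Higher orders in $\epsilon$ and $\eta$ therefore cannot produce a growth rate linear in $\kappa$.

Diagonalize this real matrix. A further similarity transformation $1+O(\kappa)$ removes the off-diagonal part of $\kappa^2D_2$. At a root, the singular matrix now has the form

$$
\operatorname{diag}\big(\Lambda+ic'_\pm\kappa+d_\pm\kappa^2+\alpha\sigma\big)+\mathcal E,\qquad \|\mathcal E\|\le\delta\,(\kappa^2+\sigma).
$$

The constant $\delta$ can be made arbitrarily small by shrinking the neighborhood and then taking $\epsilon$ and $\eta$ small. Each root thus satisfies, for one of the two signs,

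$$
\big|\Lambda+ic'_\pm\kappa+d_\pm\kappa^2+\alpha\sigma\big|\le\delta\,(\kappa^2+\sigma). \tag{C2}
$$

When the two discs are disjoint, each contains one root, by continuity in $\mathcal E$.

Condition 3 gives $d_\pm>0$, and also $\alpha>0$ whenever $\sigma>0$ is allowed. Hence $\operatorname{Re}\Lambda<0$ unless $\kappa=\sigma=0$. Restoring the units in Eq. (C2) gives Eq. (10). This proves Result 2.
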